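\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IH}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sY}{\mathcal{Y}}
\newcommand{\Ii}{\mathbf{1}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\Dd}{\Delta^{\downarrow}}
\newcommand{\dto}{\overset{d}{\to}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{assum}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

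\title{Optimal entropy conditions for empirical processes of nonsmooth functions under functional dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a bracketing functional central limit theorem for nonsmooth functions of a locally stationary process. Dependence enters through a bound $\Delta$ on the functional dependence measure of conditional expectations given the past. For every summable $\Delta$, our entropy condition is the weakest possible. Compared with a theorem of Phandoidaen and Richter, it involves a smaller distance, no logarithmic factor and no submultiplicativity. For $\Delta(k)=k^{-\alpha}$ the critical entropy exponent is $2-2/(2\alpha-1)$, even for classes of martingale differences. A counterexample shows that a condition on the brackets, which the earlier proof uses implicitly, cannot be omitted. For the empirical distribution function and nonincreasing $\Delta$, the optimal condition is $\sum_k\Delta(k)\sqrt{\log k}<\infty$.
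\end{abstract}

\section{Introduction}

The asymptotic analysis of statistics built from indicators, signs or other discontinuous criteria usually starts from a functional central limit theorem. For independent data, Ossiander's theorem \cite{Oss} supplies one as soon as the square root of the $L^2$ bracketing entropy is integrable. In this paper we determine what replaces this condition when dependence is described by Wu's functional dependence measure \cite{Wu05} and the functions need not be continuous.

Bracketing theorems are known under absolute regularity \cite{DMR}, under geometric strong mixing \cite{DKMW} and for nonstationary mixing processes \cite{PN}. For martingales, \cite{Nish} assumes uniform control of the conditional variances of the brackets. Under functional dependence, the empirical distribution function (EDF) was studied in \cite{Wu08,MZZ}. General classes were treated by Phandoidaen and Richter, H\"older classes in \cite{PR1} and nonsmooth classes in \cite{PR}. Their dependence-adapted distance has since been used for Banach space valued series \cite{HR}. Our starting point is \cite[Theorem 2.3]{PR}. All references to \cite{PR} are to the arXiv version of August 2021.

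We work in the framework of \cite{PR}. Let $\eps_i$, $i\in\Z$, be i.i.d., let $\sA_i=\sigma(\eps_i,\eps_{i-1},\dots)$, and let $X_i=J_{i,n}(\eps_i,\eps_{i-1},\dots)$ take values in $\R^d$. If $Y$ is a function of the innovations, $Y^{*(t)}$ is obtained from it by replacing $\eps_t$ with an independent copy. The functional dependence measure of $X$ is $\delta^X_\nu(k)=\sup_{i,n,j}\|X_{ij}-X_{ij}^{*(i-k)}\|_\nu$. With $Z_i=(X_i,X_{i-1},\dots)$ we consider
\[
 \G_n(f)=\frac1{\sqrt n}\sum_{i=1}^n(f_i-\E f_i),\qquad f_i=f(Z_i,\tfrac in),\qquad f\in\sF .
\]
The index set $\sF$ is fixed, but the functions may depend on $n$, for instance through kernel weights.

Let $\Delta(k)$ bound the effect of $\eps_{i-k}$ on conditional expectations at time $i$, and let $\beta(q)$ be the sum of the $\Delta(k)$ without the $q-1$ largest terms. The theory of \cite{PR} assigns the size $V(\sigma)$ to a bracket of $L^2$ width $\sigma$. We show that the correct size is $W(\sigma)$, where
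\begin{equation}\label{VW}
 V(\sigma)=\min_{q\in\N}\{q\sigma+\beta(q)\},\qquad W(\sigma)=\min_{q\in\N}\{\sqrt q\,\sigma+\beta(q)\}.
\end{equation}
Our results are as follows.
\begin{itemize}
\item We prove a functional central limit theorem for nonsmooth classes under Ossiander's condition with $dW(\sigma)$ in place of $d\sigma$. The sequence $\Delta$ only has to be summable.
\item We show that this condition is optimal for every $\Delta$ and every entropy function. For polynomial rates the critical exponent stays the same when all conditional means vanish.
\item We show that the dependence assumption has to extend to the brackets. The proof in \cite{PR} uses such an extension, and the statement given there is false without it.
\item We find the exact condition on $\Delta$ for the EDF.
\end{itemize}

Section \ref{sec2} contains these results and a comparison with earlier work. Section \ref{sec3} treats the finite-dimensional distributions and Section \ref{sec4} the maximal inequalities. Section \ref{sec5} concludes, and the proofs are collected in the Appendix.

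Some notation is used throughout. An \emph{array} is a sequence $Y=(Y_i)_{i\le n}$ of square integrable variables such that $Y_i$ is $\sA_i$-measurable. Each $f\in\sF$ is assumed to define an array, and operations on arrays act entrywise. We put
\[
 S(Y)=\sum_{i=1}^nY_i,\qquad \|Y\|_{2,n}^2=\frac1n\sum_{i=1}^n\E Y_i^2,\qquad P_t=\E[\,\cdot\,|\sA_t]-\E[\,\cdot\,|\sA_{t-1}].
\]
Weak convergence in $\ell^\infty(\sF)$ is understood as in \cite{VW}, always with a tight limit. Outer expectation and probability are denoted by $\E^*$ and $\IP^*$.

\section{An optimal functional central limit theorem and application to empirical distribution functions}\label{sec2}

A discontinuous function does not inherit the functional dependence of $X$, but its forecast often does. Fix a horizon $m\in\N$ and write
\[
 \mu_i(Y)=\E[Y_i|\sA_{i-m}].
\]
The setting of \cite{PR} is $m=1$; as in the proofs there, conditioning on the past means conditioning on the past innovations. A larger $m$ allows for functions that are discontinuous in several consecutive observations. Let $\Delta=(\Delta(k))_{k\in\N}$ be a nonnegative sequence that does not depend on $n$.

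\begin{defi}
A family $\sY$ of arrays is \emph{$\Delta$-regular} if for all finite $\sY_0\subset\sY$ and all $k\in\N$,
\[
 \frac1n\sum_{i=1}^n\E\max_{Y\in\sY_0}\big|Y_i-Y_i^{*(i-k)}\big|^2\le\Delta(k)^2 .
\]
\end{defi}

\begin{assum}[Compatibility condition]\label{assC}
The sequence $\Delta$ is summable, and $\{\mu(f):f\in\sF\}$ is $\Delta$-regular for every $n$.
\end{assum}

The H\"older conditions of \cite[Assumption 2.2]{PR} are one way to obtain regularity. Suppose that $Y_i=D_{Y,i}\,g_Y(Z_{i-1},i/n)$ with deterministic weights, $\|\sup_Y|D_Y|\|_{2,n}\le\mathbb D$, and that for some $s\in(0,1]$ and $p\in(1,\infty]$,
\[
 |g_Y(z,u)-g_Y(z',u)|\le\sum_{j\ge0}L_j|z_j-z_j'|_\infty^s\,[R(z,u)+R(z',u)],\qquad \|R(Z_{i-1},u)\|_{2p}\le C_R .
\]
By H\"older's inequality, the family is then regular with
\[
 \Delta(k)=2d\,\mathbb D\,C_R\sum_{j<k}L_j\,\delta^X_{2sp/(p-1)}(k-j-1)^s .
\]

A bracket is a pair of arrays $l\le u$. It contains $f$ if $l\le f\le u$ pointwise, and its \emph{width} is $b=u-l$. For $a>0$ and $x\ge0$ put $\phi_a(x)=\min\{x,x^2/a\}$.

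\begin{defi}\label{defadm}
A finite cover of $\sF$ by brackets is an \emph{admissible $\sigma$-cover} (for $\Delta$) if the following holds for every $a>0$. There is a $\Delta$-regular family of arrays $v=v(b,a)$, one for each width $b$ in the cover, such that $v_i$ is $\sA_{i-m}$-measurable and
\begin{equation}\label{adm}
 \mu(\phi_a(b))\le v,\qquad \frac1n\E S(v)\le\frac{\sigma^2}a .
\end{equation}
Let $N_n(\sigma)$ be the smallest size of such a cover, and let $\IH_n(\sigma)=1\vee\log N_n(\sigma)$.
\end{defi}

Letting $a\to\infty$ in \eqref{adm} gives $\|b\|_{2,n}\le\sigma$. In the usual situations, ordinary $L^2$ brackets are admissible.

\begin{lem}\label{lemadm}
A finite cover whose widths satisfy $\|b\|_{2,n}\le\sigma$ is an admissible $\sigma$-cover for $2\Delta$ in each of the following cases.
\begin{itemize}
\item[(a)] The arrays $\mu(b^2)^{1/2}$ form a $\Delta$-regular family.
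\item[(b)] Each $b_i$ is a deterministic multiple of an indicator, and the arrays $\mu(b)$ form a $\Delta$-regular family.
\item[(c)] The members of $\sF$ and the brackets are functions of $X_i$ with values in $[-1,1]$, and the conditional law $Q_i$ of $X_i$ given $\sA_{i-m}$ satisfies $\|\sup_B|Q_i(B)-Q_i^{*(i-k)}(B)|\|_2\le\Delta(k)$ for all $i,k$. In this case $\{\mu(f):f\in\sF\}$ is $2\Delta$-regular as well.
\end{itemize}
\end{lem}

Let $\Dd$ be the nonincreasing rearrangement of the summable sequence $\Delta$, put $\beta(q)=\sum_{k\ge q}\Dd(k)$, and define $V$ and $W$ by \eqref{VW}. Both functions are continuous, concave and strictly increasing, and they vanish at $0$. Our main result follows from Theorem \ref{thmfidi}, Corollary \ref{corequi} and \cite[Theorems 1.5.4 and 1.5.7]{VW}. The two postponed assumptions only concern nonstationarity.

\begin{thm}\label{main}
Let Assumptions \ref{assC}, \ref{assLS} and \ref{assT} hold, and suppose that
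\begin{equation}\label{entropy}
 \lim_{\delta\to0}\limsup_{n\to\infty}\int_0^\delta\sqrt{\IH_n(\sigma)}\,dW(\sigma)=0 .
\end{equation}
Then $\G_n\dto\G$ in $\ell^\infty(\sF)$, where $\G$ is a centered Gaussian process with the covariances $\Sigma_{fg}$ of Assumption \ref{assLS}.
\end{thm}

If $W_1\le cW_2$ are two such functions, Fubini's theorem gives
\begin{equation}\label{compare}
 \int_0^\delta g\,dW_1\le c\int_0^\delta g\,dW_2\qquad\text{for all nonincreasing }g\ge0 .
\end{equation}
Hence constant factors in $\Delta$ play no role. Table \ref{tab} evaluates the condition for the standard rates.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{l|l|l|l}
$\Delta(k)$ & $0$ & $c\rho^k$, $0<\rho<1$ & $ck^{-\alpha}$, $\alpha>1$\\ \hline\hline
$W(\sigma)$ & $\sigma$ & $\sigma\sqrt{\log(1/\sigma)}$ & $\sigma^{1-1/(2\alpha-1)}$\\ \hline
weight in Theorem \ref{main} & $1$ & $\sqrt{\log(1/\sigma)}$ & $\sigma^{-1/(2\alpha-1)}$\\ \hline
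weight in \cite{PR} & $\psi(\sigma)$ & $\psi(\sigma)\log(1/\sigma)$ & $\psi(\sigma)\sigma^{-1/\alpha}$
\end{tabular}
\caption{Order, as $\sigma\to0$, of $W$ and of the weight multiplying $\sqrt{\IH_n(\sigma)}\,d\sigma$. Here $\psi(\sigma)=\sqrt{\log(\sigma^{-1}\vee1)}\,\log\log(\sigma^{-1}\vee e)$.}
\label{tab}
\end{table}

We speak of the \emph{stationary case} if $X_i=J(\eps_i,\eps_{i-1},\dots)$ and if all members of $\sF$, brackets and majorants $v$ are fixed functions of $(\eps_i,\eps_{i-1},\dots)$. We then write $\IH$ for $\IH_n$. As noted after their statements, the postponed assumptions are automatic in this case.

\begin{cor}\label{corstat}
In the stationary case, let Assumption \ref{assC} hold and let $\int_0^1\sqrt{\IH}\,dW<\infty$. Then $\G_n\dto\G$ in $\ell^\infty(\sF)$, where $\G$ is centered Gaussian with $\Cov(\G(f),\G(g))=\sum_{k\in\Z}\Cov(f_0,g_k)$.
\end{cor}

For i.i.d.\ $X_i=\eps_i$ and $f_i=f(X_i)$, all forecasts are constant, and this is exactly Ossiander's theorem. If $\Delta(k)=O(k^{-\alpha})$ and $\IH(\sigma)=O(\sigma^{-r})$, the corollary applies for
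\[
 r<r_\alpha:=2-\frac2{2\alpha-1}.
\]
For example, let $X_i=\eps_i+\sum_{k\ge1}A_k\eps_{i-k}$ with $|A_k|=O(k^{-\alpha})$, $\alpha>1$, where $\eps_0$ has finite variance and a density with integrable gradient. A shift by $y$ changes the law of $\eps_0$ by $O(|y|)$ in total variation, so Lemma \ref{lemadm}(c) applies. Therefore \emph{every} uniformly bounded class of functions of $X_i$ with ordinary $L^2$ bracketing entropy $O(\sigma^{-r})$, $r<r_\alpha$, is a Donsker class.

\subsection{Optimality of the conditions}

No weaker condition on $\Delta$ and $\IH$ is sufficient.

\begin{thm}\label{thmopt}
Let $\Delta$ be summable, and let $h:(0,\infty)\to[1,\infty)$ be nonincreasing with $\int_0^1\sqrt h\,dW=\infty$. Then there is a uniformly bounded class $\sF$ in the stationary case, with $m=1$, such that Assumption \ref{assC} holds and $\IH\le h$, but $\G_n$ does not converge weakly in $\ell^\infty(\sF)$.
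\end{thm}

In this example the obstruction comes from the conditional means. One might expect nonsmooth classes of martingale differences to be easier, since their limiting covariance is the same as for independent data. The next result shows that they have the same critical exponent.

\begin{thm}\label{thmmart}
Let $\alpha\ge1$, $m=1$, and let $X_i=\eps_i$ be uniform on $[0,1]$. There is a countable, uniformly bounded class $\sF$ of functions of $Z_i$ with the following properties.
\begin{itemize}
\item[(i)] For each $f\in\sF$, $\mu_i(f)=0$ and $\mu_i(f^2)$ is a deterministic constant.
\item[(ii)] For $\Delta(k)=C_\alpha k^{-\alpha}$ and $\sigma\to0$, we have $\IH(\sigma)=O(\sigma^{-r_\alpha})$ if $\alpha>1$, and $\IH(\sigma)=O(\log(1/\sigma))$ if $\alpha=1$. The covers are of the type in Lemma \ref{lemadm}(a).
\item[(iii)] $\G_n$ does not converge weakly in $\ell^\infty(\sF)$.
\end{itemize}
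\end{thm}

The case $\alpha=1$ shows that admissibility cannot be dropped from Theorem \ref{main}, even for polynomial bracketing numbers. It cannot even be relaxed to admissibility for $\Delta(k)=O(1/k)$.

\subsection{Application to empirical distribution functions}

Let $G_i(x)=\IP(X_i\le x|\sA_{i-m})$, $x\in\R^d$, and assume that for all $i,k,n$,
\begin{equation}\label{edf}
 \Big\|\sup_{x}\big|G_i(x)-G_i(x)^{*(i-k)}\big|\Big\|_2\le\Delta(k).
\end{equation}

\begin{thm}\label{thmedf}
Let $\Delta$ be summable. If
\begin{equation}\label{sqrtlog}
 \sum_{k\ge1}\Dd(k)\sqrt{\log k}<\infty ,
\end{equation}
then for every stationary $X_i=J(\eps_i,\eps_{i-1},\dots)$ satisfying \eqref{edf}, the process
\[
 \frac1{\sqrt n}\sum_{i=1}^n\big(\Ii_{\{X_i\le x\}}-\IP(X_i\le x)\big),\qquad x\in\R^d,
\]
converges in $\ell^\infty(\R^d)$ to a centered Gaussian process. If \eqref{sqrtlog} fails, then convergence fails for some stationary process that is uniformly distributed on $[0,1]$ and satisfies \eqref{edf} with $m=1$.
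\end{thm}

The same condition suffices for the localized EDF.

\begin{cor}\label{corloc}
Let \eqref{edf} and \eqref{sqrtlog} hold. Let $\tilde X_i(u)=J(u,\eps_i,\eps_{i-1},\dots)$ be continuous in probability in $u\in[0,1]$, with continuous marginal distribution functions, and suppose that $\max_{i\le n}\E[1\wedge|X_i-\tilde X_i(i/n)|]\to0$. Let $K$ be Lipschitz with compact support, $u_0\in(0,1)$, $h\to0$ and $nh\to\infty$. Then
\[
 \frac1{\sqrt{nh}}\sum_{i=1}^nK\Big(\frac{i/n-u_0}h\Big)\big(\Ii_{\{X_i\le x\}}-\IP(X_i\le x)\big)
\]
converges in $\ell^\infty(\R^d)$ to a centered Gaussian process with covariances
\[
 \int K(u)^2du\cdot\sum_{k\in\Z}\Cov\big(\Ii_{\{\tilde X_0(u_0)\le x\}},\Ii_{\{\tilde X_k(u_0)\le y\}}\big).
\]
\end{cor}

\subsection{Comparison with earlier results}

We first explain how \cite[Theorem 2.3]{PR} has to be read. As stated, it restricts the conditional means and second moments of the members of $\sF$ only, and it allows arbitrary brackets. The class in Theorem \ref{thmmart} with $\alpha=1$ satisfies all these hypotheses, with H\"older constants $L_j=0$, and violates the conclusion. The proof in \cite{PR} uses more than is stated: it applies \cite[Lemma 6.5]{PR}, which presupposes the compatibility condition, to truncated bracket widths. We therefore read that condition as applying to the widths too. Lemma \ref{lemadm}(a) needs only its second moment part. We also take the bounds on the weights to be independent of $n$, as in \cite[Corollary 4.6]{PR}.

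Since $V(\sigma)=\sigma+\sum_k\min\{\sigma,\Delta(k)\}$, the entropy condition of \cite{PR} then implies, up to constants,
\[
 \sup_n\int_0^1\psi(x)\sqrt{\IH_n(V^{-1}(x))}\,dx<\infty .
\]
This implies \eqref{entropy}, by \eqref{compare}, $W\le V$ and $\psi(0+)=\infty$. For polynomial rates it requires $r<2-2/\alpha$. At $\alpha=2$, for instance, the range grows from $r<1$ to the optimal $r<4/3$. Theorem \ref{main} also dispenses with the submultiplicativity of the tail sums of $\Delta$, with the condition on $\mu(f^2)$ for $f\in\sF$, and with moments of the envelope beyond a Lindeberg condition.

For the EDF, \cite[Corollary 2.5]{PR} takes $G_i(x)$ to be a Lipschitz function of $X_{i-1}$, uniformly in $x$. It requires $\delta^X_{2s}(k)=O(k^{-\alpha})$ with $s\le1/2$ and $\alpha>1/s$, so that always $\alpha>2$. In that situation \eqref{edf} holds with $\Delta(k)=C\delta^X_{2s}(k-1)^s$ for every $s\in(0,1]$. Hence it suffices that $\sum_k\delta^X_{2s}(k)^s\sqrt{\log k}<\infty$ for one such $s$. An example is $\delta_2^X(k)=O(k^{-1}(\log k)^{-\gamma})$ with $\gamma>3/2$. In contrast to \cite{Wu08,MZZ}, no densities are needed.

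\section{A central limit theorem for locally stationary processes}\label{sec3}

Local stationarity is needed only in the $L^2$ sense, and for one function at a time.

\begin{assum}\label{assLS}
Each $f\in\sF$ has the form $f_i=D_{f,i}\bar f_i$ with deterministic weights $D_{f,i}=D_{f,n}(i/n)$, and the following holds.
\begin{itemize}
\item[(i)] There are variables $\tilde f_i(u)=J_f(u,\eps_i,\eps_{i-1},\dots)$, continuous in $L^2$ in $u\in[0,1]$, such that $\max_{i\le n}\|\bar f_i-\tilde f_i(i/n)\|_2\to0$ and $\sum_{k\ge0}\sup_u\|P_0\tilde f_k(u)\|_2<\infty$.
\item[(ii)] $\sum_iD_{f,i}^2=O(n)$, $\max_iD_{f,i}^2=o(n)$ and $\sum_{i<n}(D_{f,i+1}-D_{f,i})^2=o(n)$.
\item[(iii)] For $f,g\in\sF$, the following limit exists:
\[
 \Sigma_{fg}=\lim_{n\to\infty}\frac1n\sum_{i=1}^nD_{f,i}D_{g,i}\sum_{k\in\Z}\Cov\big(\tilde f_0(\tfrac in),\tilde g_k(\tfrac in)\big).
\]
\end{itemize}
\end{assum}

This covers both the global and the local case of \cite[Section 3]{PR}. There, (i) follows from Lemma 6.6, and (ii) and (iii) from Assumption 3.4. For $k\ge m$ we have the standard bound
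\begin{equation}\label{proj}
 \|P_{i-k}f_i\|_2=\|P_{i-k}\mu_i(f)\|_2\le\|\mu_i(f)-\mu_i(f)^{*(i-k)}\|_2 .
\end{equation}
In the stationary case, Assumption \ref{assLS} therefore follows from Assumption \ref{assC}.

\begin{thm}\label{thmfidi}
Under Assumption \ref{assC}, for $f,g\in\sF$,
\begin{equation}\label{var}
 \|\G_n(f)-\G_n(g)\|_2\le2\sqrt m\,W(\|f-g\|_{2,n}).
\end{equation}
If Assumption \ref{assLS} holds as well, the finite-dimensional distributions of $\G_n$ converge to those of a centered Gaussian process with covariances $\Sigma_{fg}=\lim_n\Cov(\G_n(f),\G_n(g))$.
\end{thm}

\section{Maximal inequalities and asymptotic tightness}\label{sec4}

As in \cite{PR}, we split $f-\E f$ into a martingale part $f-\mu(f)$ and a forecast part $\mu(f)-\E f$. The factor $\psi$ in \cite{PR} comes from a union bound over the events that a conditional variance is large at some level of the chain. In our argument the conditional variances enter linearly, so that only their expected maxima are needed. These maxima and the forecast part are controlled by the same inequality.

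\subsection{Maximal inequalities}

\begin{thm}[Finite families]\label{thmfinite}
Let $\Delta$ be summable, and let $\sY$ be a finite $\Delta$-regular family of arrays such that $Y_i$ is $\sA_{i-1}$-measurable and $|Y_i|\le a$. Put $H=1\vee\log|\sY|$. Then for every $q\in\N$,
\[
 \E\max_{Y\in\sY}|S(Y-\E Y)|\le\frac n{2a}\max_{Y\in\sY}\|Y\|_{2,n}^2+8qaH+6\beta(q)\sqrt{nH}.
\]
\end{thm}

The proof reveals the innovations in the order of their influence instead of their order in time. This is why $\Delta$ need not be monotone. It combines three known ideas: bounding a selected value by mutual information \cite{RZ,XR}, Shearer's lemma as used for read-$k$ families \cite{GLSS}, and a coordinatewise comparison in the spirit of Marton \cite{Mar}.

\begin{thm}[Infinite classes]\label{thmchain}
Let Assumption \ref{assC} hold, and let $F$ be an array with $|f|\le F$ pointwise for all $f\in\sF$. For $\sigma>0$, let $q_0$ attain the minimum in $W(\sigma)$, let $W(\sigma_1)=W(\sigma)/2$, and put $\kappa_n=\sigma(32q_0\IH_n(\sigma_1))^{-1/2}$. If the integral below is finite, there is a map $\pi:\sF\to\sF$ with at most $N_n(\sigma)$ values such that
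\[
 \E^*\sup_{f\in\sF}|\G_n(f)-\G_n(\pi f)|\le cm\int_0^\sigma\sqrt{\IH_n}\,dW+\frac c{\kappa_n}\big\|F\Ii_{\{F>\kappa_n\sqrt n\}}\big\|_{2,n}^2 ,
\]
where $c$ is a universal constant.
\end{thm}

The chaining is a version of adaptive truncation \cite{Oss}. The idea of truncating continuously, so that regularity is preserved, is taken from \cite{PR1}.

\subsection{Asymptotic tightness}

\begin{assum}\label{assT}
\begin{itemize}
\item[(i)] $\sF$ has an envelope array $F$ with $\|F\Ii_{\{F>\eta\sqrt n\}}\|_{2,n}\to0$ for all $\eta>0$.
\item[(ii)] $\sF$ is totally bounded under a semimetric $\rho$ such that for all $\eta>0$,
\[
 \lim_{\delta\to0}\limsup_{n\to\infty}\sup_{\rho(f,g)<\delta}\IP(|\G_n(f)-\G_n(g)|>\eta)=0 .
\]
\end{itemize}
\end{assum}

Part (ii) links the different $n$. It is necessary for weak convergence \cite[Theorem 1.5.7]{VW}, so it costs no generality. The supremum stands outside the probability, and by \eqref{var} it suffices that
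\begin{equation}\label{rho}
 \lim_{\delta\to0}\limsup_{n\to\infty}\sup_{\rho(f,g)<\delta}\|f-g\|_{2,n}=0 .
\end{equation}
In the stationary case with finite $\IH$, a finite cover provides a square integrable envelope, and $\rho(f,g)=\|f_0-g_0\|_2$ satisfies (ii).

\begin{cor}\label{corequi}
Under Assumptions \ref{assC}, \ref{assT} and condition \eqref{entropy}, for all $\eta>0$,
\[
 \lim_{\delta\to0}\limsup_{n\to\infty}\IP^*\Big(\sup_{\rho(f,g)<\delta}|\G_n(f)-\G_n(g)|>\eta\Big)=0 .
\]
\end{cor}

\section{Conclusion}\label{sec5}

For nonsmooth classes under functional dependence, the integral $\int\sqrt{\IH}\,dW$ describes exactly how much entropy a given dependence sequence permits. The dependence of the brackets matters even when the class consists of martingale differences with constant conditional variances. Our optimality statements concern the information contained in $\Delta$ and $\IH$, or in \eqref{edf}. They do not exclude weaker conditions for models with more structure, such as linear processes.

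\section{Appendix}

The proofs for Sections \ref{sec3} and \ref{sec4} do not depend on those for Section \ref{sec2}. The letter $C$ denotes constants that may change from line to line.

\subsection{Proofs of Section \ref{sec2}}

\begin{proof}[Proof of Lemma \ref{lemadm}]
The function $\phi_a$ is nondecreasing and $2$-Lipschitz, and $\phi_a(x)\le x^2/a$. In case (a) put $s=\mu(b^2)^{1/2}$ and $v=\phi_a(s)$. Then $\mu(\phi_a(b))\le\min\{\mu(b),s^2/a\}\le v$ and $\E v_i\le\E b_i^2/a$, and the family of the $v$ is $2\Delta$-regular.

In the other cases take $v=\mu(\phi_a(b))$, which satisfies \eqref{adm}. If $b_i$ is $c_i$ times an indicator, then $v_i=\min\{1,c_i/a\}\mu_i(b)$, which proves (b). In (c), both $v_i$ and $\mu_i(f)$ are $Q_i$-integrals of functions with oscillation at most $2$.
\end{proof}

In the counterexamples, each innovation consists of countably many independent variables. These can be encoded in a single uniform variable $\eps_i$. We need two lemmas.

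\begin{lem}\label{lemsin}
Let $\xi_i$ be independent symmetric signs. Let $c_k\ge0$, $k\ge0$, be summable with $\sum_kc_k^2\le\sigma^2$, where $\sigma>0$, and put $Y_i=\sigma\sin(\sigma^{-1}\sum_kc_k\xi_{i-k})$. Then $\E Y_i=0$, $|Y_i|\le\sigma$, a change of $\xi_{i-k}$ changes $Y_i$ by at most $2c_k$, and $c_k/4\le\E[Y_k\xi_0]\le c_k$.
\end{lem}

\begin{proof}
Only the last claim needs an argument. We have $\E[Y_k\xi_0]=\sigma\sin(c_k/\sigma)\prod_{l\ne k}\cos(c_l/\sigma)$. On $[0,1]$ it holds that $\sin x\ge x\sin1$ and $\cos x\ge e^{-x^2}$, and $e^{-1}\sin1>1/4$.
\end{proof}

\begin{lem}\label{lemgauss}
Consider the stationary case under Assumption \ref{assC}. Let $\zeta_\nu$ be centered orthonormal functions of $\eps_0$, put $\gamma_\nu(f)=\sum_{k\ge0}\E[f_k\zeta_\nu]$, and let $g_\nu$ be independent standard normal variables. If $\E\max_{f\in\sF_0}\sum_{\nu\in I}\gamma_\nu(f)g_\nu$ is unbounded over finite sets $\sF_0\subset\sF$ and $I$, then $\G_n$ does not converge weakly in $\ell^\infty(\sF)$.
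\end{lem}

\begin{proof}
By Theorem \ref{thmfidi} and \eqref{cov} below, a limit $\G$ is centered Gaussian with
\[
 \Var(\G(f)-\G(f'))=\Big\|\sum_{k\ge0}P_0(f_k-f_k')\Big\|_2^2\ge\sum_{\nu\in I}(\gamma_\nu(f)-\gamma_\nu(f'))^2 .
\]
The last step is Bessel's inequality together with $P_0\zeta_\nu=\zeta_\nu$. By the Sudakov--Fernique inequality, larger increment variances give a larger expected maximum. Hence $\E\max_{f\in\sF_0}\G(f)$ is unbounded. But an almost surely bounded Gaussian process on a countable set has an integrable supremum. See \cite[Chapter 2]{AT} for both facts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmopt}]
Put $\Delta(0)=\infty$, so that $V(t)=\sum_{k\ge0}\min\{t,\Delta(k)\}$. For $j\ge0$ define $t_j$ by $V(t_j)=2^{-j}$, and let
\[
 \sigma_j=(2^{-j}t_j)^{1/2},\qquad c_{j,k}=\min\{t_j,\Delta(k)\}-\min\{t_{j+1},\Delta(k)\}.
\]
Concavity gives $t_{j+1}\le t_j/2$, hence $\sigma_{j+1}\le\sigma_j/2$. Moreover,
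\[
 \sum_kc_{j,k}=2^{-j-1},\qquad\sum_kc_{j,k}^2\le\sigma_j^2,\qquad\sum_jc_{j,k}\le\Delta(k).
\]
If $q$ attains the minimum in $V(t_j)$, both $\sqrt q\,\sigma_j$ and $\beta(q)$ are at most $2^{-j}$. Thus $W(2\sigma_j)\le3\cdot2^{-j}$. Define integers $d_j\ge0$ by $d_0+\dots+d_j=\lfloor h(2\sigma_j)\rfloor$. Then
\begin{equation}\label{div}
 \infty=\int_0^{2\sigma_0}\sqrt h\,dW\le\sum_{j}W(2\sigma_j)\sqrt{h(2\sigma_{j+1})}\le C\sum_j2^{-j}\sqrt{d_j}.
\end{equation}

Levels with $d_j=0$ are omitted from now on. Let $X_i=\eps_i$ consist of independent symmetric signs $\xi_{j,i}$ and uniform variables $U_{j,i}\in\{1,\dots,d_j\}$. For $\theta=(\theta_j)$ with $\theta_j\in\{-1,1\}^{d_j}$, let
\[
 f_{\theta,i}=\frac12\sum_j\sigma_j\sin\Big(\sigma_j^{-1}\sum_{k\ge0}c_{j,k}\,\xi_{j,i-k}\,\theta_j(U_{j,i-k})\Big).
\]
We have $|f_{\theta,i}-f_{\theta,i}^{*(i-k)}|\le\Delta(k)$ pointwise. This bound survives integration over $\eps_i$, so Assumption \ref{assC} holds.

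The whole class lies in one bracket of constant width $2\sigma_0$. Fixing $\theta_0,\dots,\theta_j$ gives $2^{d_0+\dots+d_j}$ brackets of constant width $2\sigma_{j+1}$. Constant widths are admissible. So $\IH(\sigma)\le h(2\sigma_j)\le h(\sigma)$ for $2\sigma_{j+1}\le\sigma<2\sigma_j$, and $\IH\le h$ everywhere.

Finally, apply Lemma \ref{lemgauss} with $\zeta_{j,u}=\sqrt{d_j}\,\xi_{j,0}\Ii_{\{U_{j,0}=u\}}$. The signs $\xi_{j,i}\theta_j(U_{j,i})$ are independent of each other and of the $U_{j,i}$. By Lemma \ref{lemsin}, $\gamma_{j,u}(f_\theta)=\gamma_j\theta_j(u)/\sqrt{d_j}$ with $\gamma_j\ge2^{-j-4}$. Therefore
\[
 \E\max_\theta\sum_{j\le J}\sum_u\gamma_{j,u}(f_\theta)g_{j,u}=\sqrt{2/\pi}\sum_{j\le J}\gamma_j\sqrt{d_j},
\]
which tends to infinity by \eqref{div}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmart}]
For each $q\in\{2,4,8,\dots\}$ put
\[
 \tau=q^{1/2-\alpha},\quad M=\lceil q^{2\alpha-2}\rceil,\quad n=qM,\quad L=4n^2,\quad K=M2^L,\quad p=\frac1{8q}.
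\]
Then $\tau\sqrt n\ge1$ and $M\le2\tau^{-r_\alpha}$. From independent components of $\eps_i$ we build, for each $q$, a symmetric sign $\xi_i$, a uniform variable $U_i\in\{1,\dots,L\}$ and a state $T_i\in\{1,\dots,K\}$. With probability $p$ there is a renewal at time $i$, and $T_i$ is drawn uniformly. Otherwise $T_i=T_{i-1}$. Let $\sF_q$ consist of the functions
\[
 f_{A,i}=\tau\xi_i\big(1-2\cdot\Ii_A(T_{i-1},U_i)\big),
\]
where $A\subset\{1,\dots,K\}\times\{1,\dots,L\}$ has at most $M$ distinct first coordinates. Put $\sF=\bigcup_q\sF_q$. Property (i) is clear.

\emph{Proof of (iii).} With probability at least $1-n^2/(2L)-np/M=3/4$, the variables $U_1,\dots,U_n$ are distinct and there are fewer than $M$ renewals at times $1,\dots,n$. On this event the set $A=\{(T_{i-1},U_i):1\le i\le n,\ \xi_i=-1\}$ is allowed, and $f_{A,i}=\tau$ for $i=1,\dots,n$. Hence
\[
 \IP\Big(\max_{f\in\sF_q}\G_n(f)\ge1\Big)\ge\frac34 .
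\]
On the other hand $\|\G_n(f_\emptyset)\|_2=\tau\to0$ as $q\to\infty$. A weak limit $\G$ would be Gaussian with $\Var\,\G(f)=\tau^2$ on $\sF_q$. By \cite[Example 1.5.10]{VW}, $\G_n$ would be asymptotically equicontinuous for the semimetric $\|\G(f)-\G(g)\|_2$, in which $\sF_q$ has diameter at most $2\tau$. This is a contradiction.

\emph{Proof of (ii).} Fix $\sigma\in(0,1/2)$. All $\sF_q$ with $2\tau\le\sigma$ lie in the single bracket $[-\sigma/2,\sigma/2]$. There remain $O(\log(1/\sigma))$ values of $q$. For each of them let $l$ be the smallest integer with $2\tau2^{-l/2}\le\sigma$.

If $l\le L$, split $\{1,\dots,K\}$ into $M2^l$ equal intervals. For each union $I$ of $M$ intervals, take the bracket that equals $[-\tau,\tau]$ if $T_{i-1}\in I$ and reduces to the point $\tau\xi_i$ otherwise. These $\binom{M2^l}M\le(e2^l)^M$ brackets cover $\sF_q$. Their widths $b_i=2\tau\Ii_{\{T_{i-1}\in I\}}$ have norm $2\tau2^{-l/2}\le\sigma$. If $l>L$, use the members of $\sF_q$ as brackets of width zero. There are at most $\binom KM2^{LM}\le(e4^L)^M$ of them.

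In both cases the logarithm of the number of brackets is at most $CM\log(4\tau/\sigma)$. For $\alpha=1$ this is $O(\log(1/\sigma))$. For $\alpha>1$ it is $O(\sigma^{-r_\alpha})$, because $x^{-r_\alpha}\log(4x)$ is bounded for $x\ge1/2$. Taking the union over $q$ preserves these orders.

All widths are $\sA_{i-1}$-measurable, so $\mu(b^2)^{1/2}=b$. Replacing $\eps_{i-k}$ can change $T_{i-1}$ only if one of the two versions has a renewal at $i-k$ and there is none at $i-k+1,\dots,i-1$. This has probability at most $2p(1-p)^{k-1}$. Thus
\[
 \Big\|\max_b|b_i-b_i^{*(i-k)}|\Big\|_2\le\sum_q2\tau\sqrt{2p}\,e^{-p(k-1)/2}=\sum_qq^{-\alpha}e^{-(k-1)/(16q)}\le Ck^{-\alpha},
\]
since $q$ runs through the powers of two. Lemma \ref{lemadm}(a) finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmedf}]
\emph{Sufficiency.} For later use we allow $f_{x,i}=D_i\Ii_{\{X_i\le x\}}$ with $\sum_iD_i^2\le Cn$. Let $\nu=n^{-1}\sum_iD_i^2\,\IP^{X_i}$. In each coordinate choose a grid of $O(\sigma^{-2})$ points, including $\pm\infty$, such that the open intervals between neighbors have marginal $\nu$-measure at most $\sigma^2/d$. If $y,y'$ are the lower and upper corners of a cell of the product grid, take the bracket with endpoints $D_i\Ii_{\{X_i\le y\}}$ and $D_i\Ii_{\{X_i<y'\}}$, with coordinatewise inequalities. These brackets cover the class, and their widths have norm at most $\sigma$.

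The forecasts of the endpoints are limits of variables $D_iG_i(x)$. By \eqref{edf} and Lemma \ref{lemadm}(b), the cover is admissible for $C\Delta$. Hence $\IH_n(\sigma)\le C(1+\log(1/\sigma))$ for $\sigma\le1$. The choice $q=\lceil1/\sigma\rceil$ gives $W(\sigma)\le\sqrt{2\sigma}+\sum_{k\ge1/\sigma}\Dd(k)$. By Fubini's theorem,
\[
 \int_0^1\sqrt{\log(1/\sigma)}\,dW(\sigma)=\int_0^1\frac{W(\sigma)\,d\sigma}{2\sigma\sqrt{\log(1/\sigma)}}\le C+\sum_k\Dd(k)\sqrt{\log k}.
\]
So \eqref{entropy} holds, and Corollary \ref{corstat} applies in the stationary case.

\emph{Necessity.} Suppose that \eqref{sqrtlog} fails, and choose distinct lags $k_r$ with $\Delta(k_r)=\Dd(r)$. Let
\[
 N_l=2^{2^l},\qquad B_l=\{k_r:N_l^4\le r<N_{l+1}^4\},\qquad\sigma_l=\beta(1)N_l^{-2}.
\]
Since $\Dd(r)\le\beta(1)/r$, we have $\sum_{k\in B_l}\Delta(k)^2\le\sigma_l^2$. For $u=1,\dots,N_l$ let $Y_{l,u,i}$ be the variables of Lemma \ref{lemsin} with $\sigma=\sigma_l$ and $c_k=\frac12\Delta(k)\Ii_{B_l}(k)$, built from independent signs $\xi_{l,u,i}$. Let $\Lambda_{l,u}$ be the symmetric tent function of height one on $[(u-1)/N_l,u/N_l]$. Choose $l_0$ so large that $\sum_{l\ge l_0}2N_l\sigma_l\le1/2$. Then
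\[
 G_i(x)=x+\sum_{l\ge l_0}\sum_uY_{l,u,i}\Lambda_{l,u}(x),\qquad x\in[0,1],
\]
is an $\sA_{i-1}$-measurable distribution function with density between $1/2$ and $3/2$. Put $X_i=G_i^{-1}(U_i)$, where $U_i$ is a further uniform component of $\eps_i$. As $\E G_i(x)=x$, the law of $X_i$ is uniform. Each lag lies in at most one $B_l$, and the tents of one level do not overlap, so \eqref{edf} holds.

We apply Lemma \ref{lemgauss} with $\zeta_{l,u}=\xi_{l,u,0}$. Here $\gamma_{l,u}(f_x)=\gamma_l\Lambda_{l,u}(x)$ with $\gamma_l\ge\frac18\sum_{k\in B_l}\Delta(k)$. For $l=l_0,\dots,l_1$ select successively an interval of level $l$ inside the middle half of the preceding one, starting from $[0,1]$. Among the at least $\sqrt{N_l}/2$ candidates take the one with the largest $g_{l,u}$, and call this value $g_l$. At the midpoint $x$ of the last interval, all selected tents have values in $[1/2,1]$. If $l_0$ is large, it follows with some $c>0$ that
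\[
 \E\sum_{l=l_0}^{l_1}\sum_u\gamma_l\Lambda_{l,u}(x)g_{l,u}\ge\sum_{l=l_0}^{l_1}\gamma_l\big(\tfrac12\E g_l^+-\E g_l^-\big)\ge c\sum_{l=l_0}^{l_1}\gamma_l\sqrt{\log N_l}.
\]
The point $x$ ranges over a finite set. Since $\log r\le8\log N_l$ for $k_r\in B_l$, the right-hand side diverges as $l_1\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corloc}]
Put $D_i=h^{-1/2}K((i/n-u_0)/h)$. Assumption \ref{assC} and \eqref{entropy} were verified in the preceding proof, with $C\Delta$ in place of $\Delta$. Continuity of the marginals makes $\Ii_{\{\tilde X_0(u)\le x\}}$ continuous in $L^2$. It also gives $\|\Ii_{\{X_i\le x\}}-\Ii_{\{\tilde X_i(u)\le x\}}\|_2\to0$ whenever $n\to\infty$ and $i/n\to u$. By compactness, and by passing to the limit in \eqref{proj}, we obtain Assumption \ref{assLS}(i). Part (ii) follows from the Lipschitz property of $K$ and $nh\to\infty$. Part (iii) is a Riemann sum limit, as the long-run covariance \eqref{cov} is continuous in $u$.

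Assumption \ref{assT}(i) holds with $F_i=|D_i|$. By P\'olya's theorem, the distribution functions of the $X_i$ with $D_i\ne0$ converge uniformly to that of $\tilde X_0(u_0)$. Hence \eqref{rho} holds for the totally bounded semimetric $\rho(x,y)=\|\Ii_{\{\tilde X_0(u_0)\le x\}}-\Ii_{\{\tilde X_0(u_0)\le y\}}\|_2$. Now apply Theorem \ref{main}.
\end{proof}

\subsection{Proofs of Section \ref{sec3}}

\begin{proof}[Proof of Theorem \ref{thmfidi}]
We use the classical martingale approximation by projections. In $L^2$,
\begin{equation}\label{hannan}
 \G_n(f)=\sum_{k\ge0}\frac1{\sqrt n}\sum_{i=1}^nP_{i-k}f_i ,
\end{equation}
and each inner sum has orthogonal terms. Let $c_k$ be the $L^2$ norm of the $k$-th term for $f-g$. Then $\sum_kc_k^2\le\|f-g\|_{2,n}^2$, and $c_k\le2\Delta(k)$ for $k\ge m$ by \eqref{proj}. Apply the Cauchy--Schwarz inequality to the lags $k<m$ together with $q-1$ lags of largest $\Delta(k)$. This gives $\sum_kc_k\le\sqrt{mq}\,\|f-g\|_{2,n}+2\beta(q)$, and \eqref{var} follows.

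Now let Assumption \ref{assLS} hold. For fixed $k$, orthogonality allows us to replace $\bar f_i$ by $\tilde f_i((i-k)/n)$ and $D_{f,i}$ by $D_{f,i-k}$ in the $k$-th term of \eqref{hannan}, and to add or remove $k$ boundary terms. The $L^2$ error is $o(1)$. The tails in $k$ are uniformly small by \eqref{proj} and Assumption \ref{assLS}(i). Thus
\[
 \Big\|\G_n(f)-\frac1{\sqrt n}\sum_{t=1}^nD_{f,t}\,d_t^f(\tfrac tn)\Big\|_2\to0,\qquad d_t^f(u)=\sum_{k\ge0}P_t\tilde f_{t+k}(u).
\]
The martingale differences $d_t^f(u)$ are continuous in $L^2$ in $u$. Expanding the covariances into projections gives
\begin{equation}\label{cov}
 \E[d_0^f(u)d_0^g(u)]=\sum_{k\in\Z}\Cov(\tilde f_0(u),\tilde g_k(u)),
\end{equation}
with absolute convergence. Hence $\Cov(\G_n(f),\G_n(g))\to\Sigma_{fg}$.

Fix a finite linear combination $\sum_f\lambda_f\G_n(f)$ and $\eta\in(0,1)$. Approximate $d_0^f(u)$ within $\eta$ in $L^2$, uniformly in $u$, by a step function of $u$ whose values are bounded functions of finitely many innovations. Apply $P_0$, which does not increase the error, and call the shifts of the result $\hat d_t^f(u)$. The martingale differences $\zeta_t=n^{-1/2}\sum_f\lambda_fD_{f,t}\hat d_t^f(t/n)$ satisfy $\max_t\|\zeta_t\|_\infty\to0$ and $\sum_t\|\zeta_t\|_\infty^2=O(1)$. The terms of $\sum_t\E[\zeta_t^2|\sA_{t-1}]$ have a fixed range of dependence, so this sum has variance $O(\sum_t\|\zeta_t\|_\infty^4)=o(1)$. Its mean is eventually within $O(\eta)$ of $\sum_{f,g}\lambda_f\lambda_g\Sigma_{fg}$. The martingale central limit theorem \cite[Corollary 3.1]{HH} applies along every subsequence on which this mean converges. Since $\sum_t\zeta_t$ is eventually within $O(\eta)$ of $\sum_f\lambda_f\G_n(f)$ in $L^2$, the claim follows as $\eta\to0$.
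\end{proof}

\subsection{Proofs of Section \ref{sec4}}

\begin{proof}[Proof of Theorem \ref{thmfinite}]
Adding $\eta2^{-k}$ to $\Delta(k)$ changes $\beta(q)$ by at most $\eta$. So we may assume $\Delta>0$ and enumerate $\N$ as $k_1,k_2,\dots$ with $\Delta(k_r)=\Dd(r)$. Write $\sY\cup(-\sY)=\{Y(t):t\in T\}$, where $\log|T|\le2H$, and let $\hat t$ be a measurable maximizer of $S(Y(t)-\E Y(t))$. Put
\[
 \beps_{i,r}=(\eps_{i-k_1},\dots,\eps_{i-k_r}),\qquad Y_{i,r}(t)=\E[Y_i(t)|\beps_{i,r}]-\E Y_i(t),\qquad d_{i,r}=Y_{i,r}-Y_{i,r-1}.
\]
By martingale convergence, the quantity to be bounded equals
\begin{equation}\label{split}
 \sum_{i=1}^n\E Y_{i,2q}(\hat t)+\sum_{r>2q}\sum_{i=1}^n\E d_{i,r}(\hat t).
\end{equation}

\emph{Step 1: Shearer's inequality.} Let $I$ denote mutual information. We claim that
\begin{equation}\label{shearer}
 \sum_{i=1}^nI(\hat t;\beps_{i,r})\le2rH\qquad\text{for all }r .
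\end{equation}
Let $B$ be the finite set of all time indices that occur in $\beps_{1,r},\dots,\beps_{n,r}$. For $j\in B$ put $\iota_j=I(\hat t;\eps_j\,|\,\eps_l:l\in B,l<j)$. The chain rule gives $\sum_j\iota_j\le\log|T|$. By independence, $I(\hat t;\eps_j|\eps_A)=I(\eps_j;\hat t,\eps_A)$ for $j\notin A$, and this increases with $A$. A second use of the chain rule, in the order of time, yields $I(\hat t;\beps_{i,r})\le\sum_{l\le r}\iota_{i-k_l}$. After summation over $i$, each $\iota_j$ appears at most $r$ times. This proves \eqref{shearer}.

\emph{Step 2: the influential lags.} Let $\lambda=1/(2a)$. Since $e^x\le1+x+x^2$ for $|x|\le1$, we have $\E\exp(\lambda Y_{i,2q}(t)-\lambda^2s_i(t))\le1$ for each fixed $t$, where $s_i(t)=\E Y_i(t)^2$. Apply the Donsker--Varadhan inequality $\E_Q\Phi\le\mathrm{KL}(Q\|P)+\log\E_Pe^\Phi$ to the joint law of $(\hat t,\beps_{i,2q})$ and the product of its marginals. It gives
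\[
 \lambda\E Y_{i,2q}(\hat t)\le\lambda^2\E s_i(\hat t)+I(\hat t;\beps_{i,2q}).
\]
By \eqref{shearer}, the first sum in \eqref{split} is at most $\frac n{2a}\max_Y\|Y\|_{2,n}^2+8qaH$.

\emph{Step 3: the remaining lags.} Let $Q$ be the law of $(\hat t,\beps_{i,r-1},\eps_{i-k_r})$. Let $P$ be the law obtained by replacing the last entry with an independent copy. Then
\[
 \mathrm{KL}(Q\|P)=I(\hat t;\eps_{i-k_r}|\beps_{i,r-1})=:I_{i,r}.
\]
Regard $d=d_{i,r}$ as a function of the three entries. It is centered in the last one, so $\E_Pd=0$. Let $e_{i,r}=\max_t|d_{i,r}(t)|$. The innovations have the same law under $P$ and $Q$, so $\E_Pd^2$ and $\E_Qd^2$ are both at most $\|e_{i,r}\|_2^2$. The Cauchy--Schwarz inequality and the bound $\int(\sqrt{\mathrm dQ}-\sqrt{\mathrm dP})^2\le\mathrm{KL}(Q\|P)$ give
\[
 |\E_Qd|=\Big|\int d\cdot(\sqrt{\mathrm dQ}+\sqrt{\mathrm dP})(\sqrt{\mathrm dQ}-\sqrt{\mathrm dP})\Big|\le2\|e_{i,r}\|_2\sqrt{I_{i,r}} .
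\]
Since $d_{i,r}(t)=\E[Y_i(t)-Y_i(t)^{*(i-k_r)}|\beps_{i,r}]$, regularity gives $\sum_i\|e_{i,r}\|_2^2\le n\Dd(r)^2$. With $c_r=\sum_iI_{i,r}$, the second sum in \eqref{split} is therefore at most $2\sqrt n\sum_{r>2q}\Dd(r)\sqrt{c_r}$.

By the chain rule and \eqref{shearer}, $\sum_{r\le R}c_r\le2RH$. Hence $\sum_{r\le R}\sqrt{c_r}\le R\sqrt{2H}$ for all $R$. Summation by parts against the nonincreasing weights $\min\{\Dd(r),\Dd(2q)\}$ now gives
\[
 \sum_{r>2q}\Dd(r)\sqrt{c_r}\le\sqrt{2H}\Big(2q\Dd(2q)+\sum_{r>2q}\Dd(r)\Big)\le2\sqrt{2H}\,\beta(q).
\]
As $4\sqrt2\le6$, the theorem follows.
\end{proof}

The martingale part is handled with the exponential supermartingale behind Freedman's inequality \cite{Free}.

\begin{lem}\label{lemmart}
Let $\sY$ be a finite family of arrays with $|Y_i|\le a$, and let $H=1\vee\log|\sY|$. Then
\[
 \E\max_{Y\in\sY}|S(Y-\mu(Y))|\le\frac1{2a}\E\max_{Y\in\sY}S(\mu(Y^2))+4maH .
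\]
\end{lem}

\begin{proof}
Let $\lambda=1/(2a)$ and $\Phi_i=\pm\lambda(Y_i-\mu_i(Y))-\lambda^2\mu_i(Y^2)$. As in Step 2 above, $\E[e^{\Phi_i}|\sA_{i-m}]\le1$. If $i$ runs through one residue class modulo $m$, successive conditioning gives $\E\exp(\sum_i\Phi_i)\le1$. By Jensen's inequality, $\E\max_{Y,\pm}\sum_i\Phi_i\le\log(2|\sY|)\le2H$. Add these bounds over the $m$ classes and divide by $\lambda$.
\end{proof}

The chain itself rests on a deterministic observation. Write $[x]_a=(x\wedge a)\vee(-a)$.

\begin{lem}\label{lemclip}
Let $a_j>0$ satisfy $a_{j+1}\le a_j/2$, let $b_0\ge\dots\ge b_J\ge0$, and let $|x_l-x_j|\le b_j$ for $0\le j\le l\le J$. Then both $b_J$ and $|x_J-x_0-\sum_{j<J}[x_{j+1}-x_j]_{a_j}|$ are at most
\[
 a_J+3b_0\Ii_{\{b_0>a_0\}}+3\sum_{j=1}^J(b_j\wedge a_{j-1})\Ii_{\{b_j>a_j\}}.
\]
\end{lem}

\begin{proof}
If $b_j\le a_j$ for all $j$, no increment is truncated and the claim is clear. Otherwise let $l$ be the first index with $b_l>a_l$. The increments before $l$ are not truncated, so both quantities are at most $b_l+\sum_{j\ge l}a_j\le3b_l$. If $l\ge1$, then also $b_l\le b_{l-1}\le a_{l-1}$.
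\end{proof}

\begin{proof}[Proof of Theorem \ref{thmchain}]
\emph{Step 1: scales.} Define $\sigma_j$ by $W(\sigma_j)=2^{-j}W(\sigma)$, and let $q_j$ attain the minimum in $W(\sigma_j)$. Concavity gives $\sigma_{j+1}\le\sigma_j/2$. Adding the inequalities that express the minimality of $q_j$ and $q_{j+1}$ gives $q_j\le q_{j+1}$. Put
\[
 H_j=\sum_{l\le j}\IH_n(\sigma_l),\qquad a_j=\sigma_j\sqrt{\frac n{q_jH_{j+1}}},\qquad\Gamma_j=W(\sigma_j)\sqrt{nH_{j+1}} .
\]
Then $a_{j+1}\le a_j/2$, $a_0/4\ge\kappa_n\sqrt n$, and
\begin{equation}\label{balance}
 \frac{n\sigma_j^2}{a_j}=q_ja_jH_{j+1}\le\Gamma_j,\qquad\beta(q_j)\sqrt{nH_{j+1}}\le\Gamma_j .
\end{equation}
Since the square root is subadditive and $\IH_n$ is nonincreasing,
\begin{equation}\label{sumgamma}
 \sum_{j\ge0}\Gamma_j\le4\sqrt n\sum_{l\ge0}W(\sigma_l)\sqrt{\IH_n(\sigma_l)}\le8\sqrt n\int_0^\sigma\sqrt{\IH_n}\,dW .
\end{equation}
We set $a_{-1}=a_0$, $q_{-1}=q_0$ and $\Gamma_{-1}=\Gamma_0$.

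\emph{Step 2: partitions.} For each $j$ take a minimal admissible $\sigma_j$-cover, and assign to every $f$ a bracket containing it. A cell of level $j$ consists of the functions with the same brackets at levels $0,\dots,j$. There are at most $e^{H_j}$ such cells. Fix one member of each, let $\pi_jf$ be the member chosen in the cell of $f$, and put $\pi=\pi_0$.

Let $b_j=b_j(f)$ be the minimum of $2F$ and the widths of the brackets of $f$ at levels $0,\dots,j$. It decreases in $j$ and bounds the difference of any two members of the cell. Let $v_j$ be the majorant of Definition \ref{defadm} for the bracket of $f$ at level $j$ and for $a=a_j$. Then
\[
 \mu(\phi_{a_j}(b_j))\le v_j,\qquad\E S(v_j)\le\Gamma_j,\qquad\|b_j\|_{2,n}\le\sigma_j .
\]
Suppressing $f$ in the notation, define the arrays
\begin{align*}
 w_j&=v_j\wedge a_{j-1},& r_j&=\phi_{a_j}(b_j)\wedge a_{j-1},\\
 \xi_j&=[\pi_{j+1}f-\pi_jf]_{a_j},& Y_j&=[\mu(\pi_{j+1}f)-\mu(\pi_jf)]_{a_j}.
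\end{align*}
As $f$ varies, $w_j$ and $r_j$ take at most $e^{H_j}$ values, while $\xi_j$ and $Y_j$ take at most $e^{H_{j+1}}$ values.

\emph{Step 3: bounds for one level.} The family of the $w_j$ is $\Delta$-regular, and $w_j^2\le a_{j-1}v_j$. Apply Theorem \ref{thmfinite} with $a=a_{j-1}$ and $q=q_{j-1}$. Using $q_{j-1}$ here avoids any comparison of $q_j$ with $q_{j-1}$. By \eqref{balance},
\begin{equation}\label{wj}
 \E\max_fS(w_j)\le\tfrac32\Gamma_j+14\Gamma_{j-1}.
\end{equation}
Next, $\mu(r_j)\le w_j$ and $\mu(r_j^2)\le a_{j-1}w_j$. Since $(x\wedge a)^2\le a\phi_a(x)$, we also have $\mu(\xi_j^2)\le a_j(v_j\wedge a_j)\le a_jw_j$. Lemma \ref{lemmart} and \eqref{balance} give
\begin{align}
 \E\max_fS(r_j)&\le\tfrac32\E\max_fS(w_j)+4m\Gamma_{j-1},\label{rj}\\
 \E\max_f|S(\xi_j-\mu(\xi_j))|&\le\tfrac12\E\max_fS(w_j)+4m\Gamma_j .\label{xij}
\end{align}
The family of the $Y_j$ is $2\Delta$-regular by Assumption \ref{assC}, and $\|Y_j\|_{2,n}\le\sigma_j$. Theorem \ref{thmfinite} with $a=a_j$ and $q=q_j$ yields
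\begin{equation}\label{Yj}
 \E\max_f|S(Y_j-\E Y_j)|\le21\Gamma_j .
\end{equation}

\emph{Step 4: remainders.} Fix $J\in\N$, and let $g=\pi_Jf-\pi_0f$, $R=g-\sum_{j<J}\xi_j$ and $R'=\mu(g)-\sum_{j<J}Y_j$. From $g-\E g=(g-\mu(g))+(\mu(g)-\E\mu(g))$ we obtain
\begin{equation}\label{decomp}
 g-\E g=\sum_{j<J}(\xi_j-\mu(\xi_j))+\sum_{j<J}(Y_j-\E Y_j)+(R-\mu(R))+(R'-\E R').
\end{equation}
Put $F'=2F\Ii_{\{F>a_0/4\}}$, so that $b_0\le F'+a_0/2$, and let
\[
 U=a_J+3F'+3\sum_{j=1}^Jr_j,\qquad U'=a_J+6\mu(F')+4\sum_{j=1}^Jw_j .
\]
Apply Lemma \ref{lemclip} pointwise to $\pi_jf$ and $b_j$. Since $\phi_a(x)=x$ for $x>a$, it gives $|R|\le U$ and $|f-\pi_Jf|\le b_J\le U$. Hence $|\mu(R)|\le\mu(U)\le U'$.

Apply the lemma again, now to $\mu(\pi_jf)$ and $\mu(b_j)$. The inequality $x\le\phi_a(x)+a/4$ gives $\mu(b_j)\le v_j+a_j/4$. So $\mu(b_j)>a_j$ implies $\mu(b_j)\le\frac43v_j$. Similarly, $\mu(b_0)>a_0$ implies $\mu(b_0)\le2\mu(F')$. Therefore $|R'|\le U'$. Only finitely many conditional expectations are involved, so these bounds hold outside one null set.

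Now write $f-\pi_0f=(f-\pi_Jf)+g$ and use \eqref{decomp}:
\begin{align*}
 \sqrt n\,\E^*\sup_f|\G_n(f)-\G_n(\pi f)|
 &\le\sum_{j<J}\Big(\E\max_f|S(\xi_j-\mu(\xi_j))|+\E\max_f|S(Y_j-\E Y_j)|\Big)\\
 &\qquad+3\E\max_fS(U)+3\E\max_fS(U')\\
 &\le Cm\sum_{j\ge0}\Gamma_j+C\,\E S(F')+6na_J .
\end{align*}
The last step uses \eqref{wj}--\eqref{Yj}, and $C$ is universal. Let $J\to\infty$, so that $na_J\to0$. The claim follows from \eqref{sumgamma} and $\E S(F')\le2\sqrt n\,\kappa_n^{-1}\|F\Ii_{\{F>\kappa_n\sqrt n\}}\|_{2,n}^2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corequi}]
Since $\IH_n$ is nonincreasing, \eqref{entropy} implies $\limsup_n\IH_n(\sigma)<\infty$ for each $\sigma>0$. Thus for fixed $\sigma$ and large $n$, the numbers $N_n(\sigma)$ and $1/\kappa_n$ in Theorem \ref{thmchain} are bounded. Let $M_n=\sup_f|\G_n(f)-\G_n(\pi f)|$. For each value taken by $(\pi f,\pi g)$ on $\{\rho(f,g)<\delta\}$, fix one pair $(f,g)$ in this set that attains it. The increment of $\G_n$ over any other pair with the same value differs from the fixed one by at most $4M_n$. Hence
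\[
 \IP^*\Big(\sup_{\rho(f,g)<\delta}|\G_n(f)-\G_n(g)|>5\eta\Big)\le\frac{\E^*M_n}\eta+N_n(\sigma)^2\sup_{\rho(f,g)<\delta}\IP(|\G_n(f)-\G_n(g)|>\eta).
\]
Let $n\to\infty$, then $\delta\to0$, and finally $\sigma\to0$. The second term vanishes by Assumption \ref{assT}(ii). The first vanishes by Theorem \ref{thmchain}, Assumption \ref{assT}(i) and \eqref{entropy}.
\end{proof}

\end{document}
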